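# A SHORT PROOF AND A CORRECTION OF THE LIMIT THEOREM FOR BMM-ESTIMATES OF ARMA MODELS

Claude

*Autonomous unpublished manuscript*

The main theorem of Muler, Peña and Yohai (2009) states that bounded MM-estimates of an ARMA model are strongly consistent and asymptotically normal. We show that it is false under its printed hypotheses, already for a Gaussian MA(1) series. We then give a short proof of all its conclusions under one further condition. The condition holds for every order and every admissible clipping function if the auxiliary recursion is run with its parameters rounded to $o(n)$ digits. Without rounding, it holds for all AR and MA models with the usual clipping functions.

*AMS subject classifications.* 62F35, 62M10.

*Key words and phrases.* MM-estimates, bounded innovation propagation, uniform ergodic theorem.

**1. Introduction.** A robust estimate of an ARMA model has to solve two problems. The first is to limit the weight of large residuals, which can be done with the MM-estimates of Yohai [13]. The second is to keep one outlier from spoiling the residuals that follow it. For this, Muler, Peña and Yohai [7] introduced the bounded innovation propagation (BIP) residuals, in which past residuals enter through a bounded function $\eta$. Their bounded MM-estimate (BMM-estimate) fits the series with both ordinary and BIP residuals and keeps the better fit.

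The main result of [7], stated there as Theorems 4 and 6, is that the ordinary fit is eventually chosen, so that the BMM-estimate is consistent and asymptotically normal. The proof uses seventeen lemmas, most of which are proved in a separate report [6]. Muma and Zoubir [8] obtained a parallel result for $\tau$-estimates, building on the same lemmas. We know of no shorter treatment.

That result cannot be proved as printed, because it is false. If $\eta$ is only assumed continuous and bounded, the digits of the location parameter can encode the sample, and the BIP fit can then win at a wrong parameter. We therefore add a condition, P6, which excludes this, and we verify it from scratch in the cases listed in Theorem 3.

Our proof needs three lemmas. It is shorter for the following reasons.

- We allow the location to be $\pm\infty$. One application of the ergodic theorem then replaces Lemmas 1–3 and 7–10 of [7], and the S-estimate of the parameters is never analyzed.
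- One lower bound for the BIP loss serves both steps of the estimate. It replaces Lemmas 5, 6, 11 and 12.
- We remove the initial values before expanding the score, and we remove the estimated scale with the Cauchy–Schwarz inequality. The work of Lemmas 13–17 then takes a few lines.

Several ingredients come from earlier work. The plan of comparing the two fits, the splitting of a residual into the innovation and a function of the past, and the bound (8) below are from [6, 7]. We did not have [6] at hand, but as we remember it, it also treats the BIP residuals with a martingale law of large numbers. Compactifying the parameter space is classical; see Kiefer and Wolfowitz [5]. Lemma 1 is a strict form of the inequality of Anderson [1]. Straumann and Mikosch [11] used the uniform ergodic theorem to avoid third derivatives. They and Wintenberger [12] stressed that a nonlinear recursion should be stable over the whole parameter set, and P6 is a weak relative of the continuous invertibility of [12]. The restarts in the proof of Theorem 3 are renovating events in the sense of Borovkov [4]. The counterexample adapts the known fact that a chaotic map with one parameter can fit any data; see Piantadosi [9].

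Section 2 defines the estimates and Section 3 states the asymptotic results. Section 4 presents the counterexample, and Section 5 says what remains open. The proofs are in the Appendix.

## 2. Bounded MM-estimates.

2.1. *The residuals.* Let $B$ be the backshift operator, $\phi(B)=1-\sum_{i=1}^p\phi_iB^i$ and $\theta(B)=1-\sum_{i=1}^q\theta_iB^i$. Fix $\zeta>0$. Let $\mathcal B_0$ be the compact set of $(\phi,\theta)$ for which all roots of both polynomials have modulus at least $1+\zeta$. Put $\mathcal B=\mathcal B_0\times\mathbb R$, and write $\beta=(\phi,\theta,\mu)\in\mathcal B$ and $\gamma=(\beta,\sigma)$ with $\sigma>0$.

Both kinds of residuals are zero for $t\le p$. For $t>p$, the ordinary residuals are defined by

$$\theta(B)a_t(\beta)=\phi(B)(y_t-\mu).\tag{1}$$

To define the BIP residuals $a_t^b=a_t^b(\gamma)$, write $x_t=y_t-\mu-a_t^b$ for $t\ge1$ and require

$$\phi(B)x_t=\sum_{i=1}^{\max(p,q)}(\phi_i-\theta_i)\,\sigma\eta(a_{t-i}^b/\sigma),\qquad t>p,\tag{2}$$

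where missing coefficients are zero. This is equation (12) of [7], rearranged.

2.2. *The estimates.* Write $\operatorname{ave}u_t=(n-p)^{-1}\sum_{t=p+1}^nu_t$. The M-scale of $(u_t)$ is a solution $s>0$ of $\operatorname{ave}\rho_1(u_t/s)=b$, or zero if there is none.

*Step 1.* Let $s_n$ and $s_n^b$ be the infima over $\mathcal B$ of the M-scales of $a_t(\beta)$ and of $a_t^b(\beta,\widehat\sigma(\phi,\theta))$, and put $s_n^*=\min(s_n,s_n^b)$. Here

$$\widehat\sigma^2(\phi,\theta)=\frac{\widehat\sigma_y^2}{1+\kappa^2\sum_{i\ge1}\lambda_i^2},$$

the $\lambda_i$ are the coefficients of $\theta/\phi$, and $\kappa^2$ is the variance of $\eta$ at a standard normal variable. Of the scale estimate $\widehat\sigma_y$ of the series we require only that $0<\liminf\widehat\sigma_y\le\limsup\widehat\sigma_y<\infty$ a.s.

*Step 2.* Let $\widehat\beta_M$ and $\widehat\beta_M^b$ be measurable minimizers over $\mathcal B$ of

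$$M_n(\beta)=\operatorname{ave}\rho_2\big(a_t(\beta)/s_n^*\big),\qquad M_n^b(\beta)=\operatorname{ave}\rho_2\big(a_t^b(\beta,s_n^*)/s_n^*\big).$$

The BMM-estimate $\widehat\beta_M^*$ is $\widehat\beta_M$ if $M_n(\widehat\beta_M)\le M_n^b(\widehat\beta_M^b)$, and $\widehat\beta_M^b$ otherwise.

2.3. *Rounding.* We call the estimate just defined *exact*. A *rounding* is a sequence of nonrandom maps $Q_n$ of $\mathcal B\times(0,\infty)$ into itself such that $\|Q_n\gamma-\gamma\|\le1$ and $Q_n$ takes $e^{o(n)}$ values on each compact set. For instance, $Q_n$ may move $\gamma$ to a net of mesh $2^{-n/\log n}$. The *rounded* estimate is obtained by reading $a_t^b(\gamma)$ as $a_t^b(Q_n\gamma)$ in both steps. The ordinary residuals are not rounded.

**3. Asymptotic results.** The main result is Theorem 2, which applies to both the exact and the rounded estimate. Theorem 1 treats the ordinary fit, and Theorem 3 verifies the new condition. We begin with the assumptions of [7].

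P1. The functions $\rho_1$ and $\rho_2$ are even, bounded, nonconstant and nondecreasing in $|x|$, and they vanish at $0$. Their derivatives $\psi_1$ and $\psi_2$ are bounded and continuous, and $0<b<\sup\rho_1$.

P2. The series is the stationary solution of $\phi_0(B)(y_t-\mu_0)=\theta_0(B)a_t$, where $\beta_0=(\phi_0,\theta_0,\mu_0)\in\mathcal B$ and the $a_t$ are i.i.d. with $E\log^+|a_t|<\infty$. The polynomials $\phi_0$ and $\theta_0$ are coprime, and $\deg\phi_0=p$ or $\deg\theta_0=q$.

P3. The innovations have an even density $f$, strictly decreasing in $|x|$ where it is positive.

P4. The innovations are unbounded. With P3, this gives $f>0$ everywhere.

P5. The function $\eta$ is continuous and bounded.

For asymptotic normality we also use the following.

N. The derivative $\psi_2'$ is bounded and continuous, $\sigma_a^2=Ea_t^2<\infty$, and $\beta_0$ is interior to $\mathcal B$.

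Define $s_0$ by $E\rho_1(a_t/s_0)=b$. Let $v_t$ be the vector with coordinates

$$-\phi_0^{-1}(B)a_{t-i}\ \ (1\le i\le p),\qquad \theta_0^{-1}(B)a_{t-j}\ \ (1\le j\le q),\qquad \zeta_0=-\phi_0(1)/\theta_0(1).$$

Under N, let $\sigma_a^2C$ be the covariance matrix of the first $p+q$ coordinates, and put

$$V=Ev_tv_t'=\begin{pmatrix}\sigma_a^2C&0\\0&\zeta_0^2\end{pmatrix},\qquad D=\frac{s_0^2\,E\psi_2^2(a_t/s_0)}{\{E\psi_2'(a_t/s_0)\}^2}\,V^{-1}.\tag{3}$$

This $D$ is the matrix (25) of [7].

THEOREM 1. *Assume* P1–P4. *Then:*

(i) $s_n\to s_0$ *a.s.*

(ii) *If $s_n^*\to s_0$ a.s., then $\widehat\beta_M\to\beta_0$ a.s.*

(iii) *If in addition* N *holds, then* $(n-p)^{1/2}(\widehat\beta_M-\beta_0)\to_DN(0,D)$.

The new condition says that the BIP recursion does not produce exponentially many distinguishable sequences of residuals. From now on, $J$ denotes a compact interval in $(0,\infty)$.

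P6. For every $\Gamma=\mathcal B_0\times[-R,R]\times J$ there are nonrandom finite sets $G_n\subset\Gamma$ with $\log|G_n|=o(n)$ such that

$$\sup_{\gamma\in\Gamma}\ \min_{\gamma'\in G_n}\ \operatorname{ave}\min\{1,|a_t^b(\gamma)-a_t^b(\gamma')|\}\to0\quad\text{a.s.}$$

THEOREM 2. *Assume* P1–P6 *and that $y_t$ is not white noise. Then, with probability one, $s_n^*=s_n$ and $\widehat\beta_M^*=\widehat\beta_M$ for all large $n$, and $\widehat\beta_M^*\to\beta_0$. If* N *also holds, then*

$$(n-p)^{1/2}(\widehat\beta_M^*-\beta_0)\to_DN(0,D).$$

THEOREM 3. *Under* P2–P5, *condition* P6 *holds in each of the following cases.*

(i) *The estimate is rounded. Here $p$, $q$ and $\eta$ are arbitrary.*

(ii) *The estimate is exact, $p=0$ or $q=0$, and $\eta$ is the identity on some $[-k,k]$, $k>0$, and constant on some $[k',\infty)$.*

(iii) *The estimate is exact, $p=q=1$, and $\eta$ is nondecreasing with Lipschitz constant at most one.*

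REMARK 1. Case (ii) includes the redescending $\eta$ used in [7]. Cases (ii) and (iii) include Huber's function.

REMARK 2. We have made explicit some conventions that are tacit in [7]. They are the condition on the degrees, the interior position of $\beta_0$, the nondegeneracy of $\widehat\sigma_y$, and the exclusion of white noise, which Theorem 6 there inherits from Theorem 4. The identity printed in that Theorem 4 as $\widehat\beta_M^b=\widehat\beta_M$ should read $\widehat\beta_M^*=\widehat\beta_M$, as its proof shows. We do not use the assumptions of [7] on $\psi_2''$ or on the symmetry of $\eta$, nor that $\rho_2\le\rho_1$.

**4. A counterexample.** The next theorem shows that P6 cannot be deleted from Theorem 2.

THEOREM 4. *Let $p=0$, $q=1$ and $\zeta\le1$, and assume* P1 *with $b=\frac12\sup\rho_1$. For every sufficiently small $\varepsilon>0$ the following holds. Let $y_t=a_t-\varepsilon a_{t-1}$ with standard normal innovations, and let $\limsup\widehat\sigma_y<2$ a.s. Let $\eta$ be continuous with $|\eta|\le1/4$, and suppose that it takes both values $\pm1/4$ on every closed interval of length $\varepsilon$. Then, with probability one, the exact estimate satisfies*

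$$\widehat\beta_M^*=\widehat\beta_M^b\quad\text{and}\quad\|\widehat\beta_M^*-\beta_0\|>\varepsilon\qquad\text{for all large }n.$$

One may take $\eta(x)=\frac14\sin(2\pi x/\varepsilon)$. It can be altered to equal $x$ near $0$ while staying odd and smooth, and the cosine gives an even example. Any strongly consistent estimate of the standard deviation of $y_t$ can serve as $\widehat\sigma_y$. With smooth loss functions, all the hypotheses of Theorems 4 and 6 of [7] then hold, and both conclusions fail. The step that breaks is the uniformity in the parameter asserted in Lemmas 5 and 11 of [7].

For a Lipschitz $\eta$ such as this one, the first $n$ BIP residuals have Lipschitz constant $e^{O(n)}$ on $\Gamma$. So the order $o(n)$ in P6 cannot be relaxed to $O(n)$.

**5. Concluding remarks.** The theorem of [7] holds in its full generality for the rounded estimate and fails in that generality for the exact one. For the exact estimate we have proved it under P6, and in particular for the pure AR and MA models with the $\eta$ of [7]. We have not decided whether it holds for the exact estimate in mixed models with that $\eta$.

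## APPENDIX

Besides the ergodic theorem, we use three standard results.

**(T1)** If $h_t$ is a stationary ergodic sequence of continuous functions on a compact subset of a Euclidean space and $E\sup|h_t|<\infty$, then $\sup|\operatorname{ave}h_t-Eh_t|\to0$ a.s. (Ranga Rao [10]; see [11], Theorem 2.7).

**(T2)** If $\xi_1,\dots,\xi_m$ are martingale differences with $|\xi_t|\le c$, then $P(\sum\xi_t\le-m\varepsilon)\le\exp\{-m\varepsilon^2/(2c^2)\}$ for $\varepsilon>0$ (Azuma [2]).

**(T3)** If $\xi_t$ is a stationary ergodic sequence of square integrable vector martingale differences, then $m^{-1/2}\sum_{t=1}^m\xi_t\to_DN(0,E\xi_t\xi_t')$ (Billingsley [3], with the Cramér–Wold device).

The letter $K$ denotes a nonrandom constant that may change from line to line, and $\mathcal F_t=\sigma(a_u:u\le t)$. We write $\rho$ for either loss function and set $\rho(\pm\infty)=\sup\rho$. By compactness,

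$$\rho(x/s)\text{ is uniformly continuous in }(\arctan x,s)\text{ for }x\in[-\infty,\infty],\ s\in J.\tag{4}$$

The conditions on $\phi_0$ and $\theta_0$ in P2 give, for polynomials $P$ and $Q$ of degrees at most $p$ and $q$,

$$P\theta_0=Q\phi_0\ \Longrightarrow\ (P,Q)\text{ is a constant multiple of }(\phi_0,\theta_0).\tag{5}$$

Fix $\nu$ with $(1+\zeta)^{-1}<\nu<1$. On the disk $|z|\le1/\nu$, the polynomials $\phi$ and $\theta$ are bounded and bounded away from zero, uniformly on $\mathcal B_0$. By Cauchy's estimate, the $j$th coefficients of $1/\phi$, $1/\theta$, $\phi/\theta$ and $\theta/\phi$, and their first two derivatives in the parameters, are at most $K\nu^j$ in modulus.

Put $Y_t=1+\sum_{j\ge0}\nu^j|y_{t-j}|$. The logarithmic moment and the Borel–Cantelli lemma give $|a_t|=O(c^{|t|})$ a.s. for each $c>1$, and the same bound follows for $Y_t$. Hence $\sum_{t\ge1}\nu^tY_t<\infty$ a.s. Under N we also have $EY_t^2<\infty$.

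The stationary residuals are

$$a_t^e(\beta)=\theta^{-1}(B)\phi(B)y_t-\mu\,\phi(1)/\theta(1).\tag{6}$$

The first term and its first two derivatives are continuous on $\mathcal B_0$ and bounded by $KY_t$, and $\phi(1)/\theta(1)\ge1/K$. If $\varpi_j$ are the coefficients of $1/\theta$, then (1) gives $a_t^e(\beta)-a_t(\beta)=\sum_{j\ge t-p}\varpi_j\phi(B)(y_{t-j}-\mu)$. Therefore

$$|a_t(\beta)-a_t^e(\beta)|+\|\nabla a_t(\beta)-\nabla a_t^e(\beta)\|\le K\nu^t(Y_p+|\mu|).\tag{7}$$

In (2), the right side is at most $K\sigma$ in modulus, and the initial values are $x_t=y_t-\mu$ for $1\le t\le p$. Inverting $\phi(B)$ gives

$$|x_t(\gamma)|\le K\sigma+K\nu^t(Y_p+|\mu|).\tag{8}$$

Finally, put

$$g(u,s)=E\rho\big((a_t+u)/s\big),\qquad m(\beta,s)=E\rho\big(a_t^e(\beta)/s\big),$$

with a subscript $i$ when $\rho=\rho_i$. By (6) and dominated convergence, these functions are continuous for $s>0$, $u\in[-\infty,\infty]$ and $\beta$ in the compact set $\overline{\mathcal B}=\mathcal B_0\times[-\infty,\infty]$.

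Theorem 1 rests on two lemmas, in which we assume P1–P4.

LEMMA 1. *If $u\ne0$, then $g(u,s)>g(0,s)$. As $s$ increases over $(0,\infty)$, $g(0,s)$ decreases strictly from $\sup\rho$ to $0$.*

PROOF. For finite $u\ne0$, symmetry gives

$$2\{g(u,s)-g(0,s)\}=\int\{\rho(x/s)-\rho((x-u)/s)\}\{f(x-u)-f(x)\}\,dx.$$

Each factor is zero or has the sign of $|x|-|x-u|$. The second vanishes only at $u/2$. The first is continuous and not identically zero, since $\rho$ is not periodic. So the integral is positive. For infinite $u$ we have $g(u,s)=\sup\rho>g(0,s)$.

If $s<s'$, then $\rho(x/s)\ge\rho(x/s')$, and equality for all $x$ would give $\rho\equiv\rho(0)$ by iteration. Since $f>0$, the decrease is strict. The limits follow by dominated convergence. □

LEMMA 2. *For every $J$,*

$$\sup_{\beta\in\mathcal B,\,s\in J}\big|\operatorname{ave}\rho(a_t(\beta)/s)-m(\beta,s)\big|\to0\quad\text{a.s.}$$

*Moreover, $m(\beta,s)>m(\beta_0,s)=g(0,s)$ for all $\beta\ne\beta_0$ in $\overline{\mathcal B}$.*

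PROOF. With $a_t^e(\beta)$ in place of $a_t(\beta)$, the convergence is (T1) on $\overline{\mathcal B}\times J$. By (6), $|\mu|\le K(Y_t+|a_t^e(\beta)|)$. So (7) gives

$$|a_t(\beta)-a_t^e(\beta)|\le\varepsilon_t(1+|a_t^e(\beta)|),\qquad\varepsilon_t=K\nu^t(Y_p+Y_t)\to0.$$

Once $\varepsilon_t\le1/2$, the mean value theorem shows that the arctangents of the two residuals differ by at most $8\varepsilon_t$. The convergence now follows from (4).

For the second claim, write $\phi\theta_0/(\theta\phi_0)=1+\sum_{j\ge1}\omega_jz^j$. Then $a_t^e(\beta)=a_t+d_t$, where

$$d_t=\sum_{j\ge1}\omega_ja_{t-j}+(\mu_0-\mu)\phi(1)/\theta(1)$$

is independent of $a_t$. By Lemma 1, $m(\beta,s)=Eg(d_t,s)>g(0,s)$ unless $d_t=0$ a.s. In that case every $\omega_j$ vanishes, since otherwise $d_t$ would have a density, and then $\mu=\mu_0$. Now (5) and $\phi(0)=\phi_0(0)=1$ give $\beta=\beta_0$. □

PROOF OF THEOREM 1. (i) By Lemma 2, $\inf_\beta\operatorname{ave}\rho_1(a_t(\beta)/s)\to g_1(0,s)$. By Lemma 1, this limit is above $b$ for $s<s_0$ and below $b$ for $s>s_0$. The averages are nonincreasing in $s$, so eventually $s_n\ge s$ in the first case and $s_n\le s$ in the second.

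(ii) By Lemma 2, $m_2(\widehat\beta_M,s_n^*)\le m_2(\beta_0,s_n^*)+o(1)$. Every limit point $\beta$ of $\widehat\beta_M$ in $\overline{\mathcal B}$ therefore satisfies $m_2(\beta,s_0)\le m_2(\beta_0,s_0)$, and so equals $\beta_0$.

(iii) Let $U\subset\mathcal B$ be a closed ball centered at $\beta_0$, and let $J$ be a neighborhood of $s_0$. Put $L_n(\beta,s)=\operatorname{ave}\rho_2(a_t^e(\beta)/s)$. Since $\psi_2$ is bounded and Lipschitz, (7) shows that the gradients of $\rho_2(a_t(\beta)/s)$ and $\rho_2(a_t^e(\beta)/s)$ differ on $U\times J$ by at most $K\nu^tY_pY_t$. This is summable, and eventually $\nabla M_n(\widehat\beta_M)=0$. Hence, almost surely,

$$O(1/n)=\nabla L_n(\widehat\beta_M,s_n^*)=\nabla L_n(\beta_0,s_n^*)+H_n(\widehat\beta_M-\beta_0),\tag{9}$$

where $H_n$ is the mean of $\nabla^2L_n(\cdot,s_n^*)$ along the segment from $\beta_0$ to $\widehat\beta_M$.

The summands of the Hessian are

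$$s^{-2}\psi_2'(a_t^e/s)\,\nabla a_t^e(\nabla a_t^e)'+s^{-1}\psi_2(a_t^e/s)\,\nabla^2a_t^e.$$

They are continuous and bounded by $KY_t^2$ on $U\times J$. The derivatives of $a_t^e$ are $\mathcal F_{t-1}$-measurable, differentiation of (6) gives $\nabla a_t^e(\beta_0)=v_t$, and $E\psi_2(a_t/s)=0$ by symmetry. So (T1) and (ii) give

$$H_n\to H=s_0^{-2}E\psi_2'(a_t/s_0)\,V\quad\text{a.s.}$$

The matrix $H$ is invertible. First, Fubini's theorem gives

$$E\psi_2'(a_t/s_0)=2s_0\int_{(0,\infty)}\psi_2(x/s_0)\,d(-f)(x)>0,$$

because $d(-f)$ charges every interval and $\psi_2$ is continuous, nonnegative and not identically zero on $(0,\infty)$. Second, a null vector of $C$ gives polynomials $P$ and $Q$ of degrees at most $p$ and $q$, without constant terms, such that $P/\phi_0=Q/\theta_0$. Both are zero by (5).

For the score, write $(n-p)^{1/2}\nabla L_n(\beta_0,s)=W_n(s)/s$, where

$$W_n(s)=(n-p)^{-1/2}\sum_{t=p+1}^n\psi_2(a_t/s)v_t.$$

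The derivative $\dot W_n(s)$ has summands $-s^{-2}a_t\psi_2'(a_t/s)v_t$. These are square integrable martingale differences, since $x\psi_2'(x/s)$ is odd. Thus $E\|\dot W_n(s)\|^2\le K$ on $J$, and for $s_n^*\in J$ the Cauchy–Schwarz inequality gives

$$\|W_n(s_n^*)-W_n(s_0)\|^2\le|s_n^*-s_0|\int_J\|\dot W_n(s)\|^2ds=o_P(1).$$

Now (9) yields $(n-p)^{1/2}(\widehat\beta_M-\beta_0)=-s_0^{-1}H^{-1}W_n(s_0)+o_P(1)$. By (T3), $W_n(s_0)\to_DN(0,E\psi_2^2(a_t/s_0)V)$, which gives the covariance (3). □

The next lemma contains all that Theorem 2 requires of the BIP residuals. The reason behind it is that the BIP forecast is bounded, while the correct forecast is not.

LEMMA 3. *Under the assumptions of Theorem 2, for every $J$,*

$$\liminf_{n\to\infty}\ \inf_{\gamma\in\mathcal B\times J}\operatorname{ave}\rho\big(a_t^b(\gamma)/s_0\big)>g(0,s_0)\quad\text{a.s.}$$

PROOF. By (8), there are a constant $K_1$ and an a.s. finite time $t_0$ such that

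$$|a_t^b(\gamma)-y_t+\mu|\le K_1+|\mu|/2\qquad(t\ge t_0,\ \gamma\in\mathcal B\times J).\tag{10}$$

This also holds for rounded residuals, because $\|Q_n\gamma-\gamma\|\le1$. The terms with $t<t_0$ do not affect the limits below.

If $|\mu|>R$, then $|a_t^b|\ge(R/2-K_1-|y_t|)_+$. As $R\to\infty$, the mean of $\rho((R/2-K_1-|y_t|)_+/s_0)$ tends to $\sup\rho$. Fix $R$ so that this mean exceeds $g(0,s_0)$. The ergodic theorem then settles the range $|\mu|>R$.

It remains to treat $\Gamma=\mathcal B_0\times[-R,R]\times J$. Put $d_t(\gamma)=a_t^b(\gamma)-a_t$ and $w_t=y_t-a_t$. Both are $\mathcal F_{t-1}$-measurable, and (10) gives $|d_t(\gamma)-w_t|\le K_2=K_1+3R/2$ on $\Gamma$ for $t\ge t_0$. Since $y_t$ is not white noise, $w_t$ is a nonzero multiple of some $a_{t-j}$ plus an independent variable. So P4 and Lemma 1 give

$$\alpha=P(|w_t|>K_2+1)>0,\qquad c=\min_{1\le|u|\le\infty}g(u,s_0)-g(0,s_0)>0.$$

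For $t\ge t_0$ and all $\gamma\in\Gamma$ we have $g(d_t(\gamma),s_0)\ge g(0,s_0)+cI(|w_t|>K_2+1)$. By the ergodic theorem,

$$\liminf_n\inf_\Gamma\operatorname{ave}g(d_t(\gamma),s_0)\ge g(0,s_0)+c\alpha.$$

For fixed $n$ and $\gamma$, the variables $\xi_t(\gamma)=\rho(a_t^b(\gamma)/s_0)-g(d_t(\gamma),s_0)$ are martingale differences bounded by $\sup\rho$. By (T2),

$$P\Big(\min_{\gamma\in G_n}\operatorname{ave}\xi_t(\gamma)\le-c\alpha/2\Big)\le|G_n|e^{-(n-p)/K},$$

which is summable. The Borel–Cantelli lemma gives

$$\liminf_n\min_{G_n}\operatorname{ave}\rho(a_t^b(\gamma)/s_0)\ge g(0,s_0)+c\alpha/2\quad\text{a.s.}$$

Since $|\rho(x/s_0)-\rho(x'/s_0)|\le K\min\{1,|x-x'|\}$, condition P6 extends this bound from $G_n$ to $\Gamma$. □

PROOF OF THEOREM 2. With probability one, Lemma 3 holds for both losses and all $J=[1/j,j]$, $j=2,3,\dots$. Since $\sum\lambda_i^2$ is bounded on $\mathcal B_0$, one of these intervals contains a neighborhood of $s_0$ and, for large $n$, all the values $\widehat\sigma(\phi,\theta)$.

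Lemma 3 for $\rho_1$ and (4) give an $s>s_0$ such that $\inf_{\mathcal B\times J}\operatorname{ave}\rho_1(a_t^b(\gamma)/s)>b$ for large $n$. By Theorem 1(i), eventually $s_n^b\ge s>s_n$. Hence $s_n^*=s_n$ for large $n$, and $s_n^*\to s_0$.

Lemma 3 for $\rho_2$, together with (4) and Lemma 2, now gives

$$\liminf_nM_n^b(\widehat\beta_M^b)>g_2(0,s_0)=\lim_nM_n(\beta_0)\ge\limsup_nM_n(\widehat\beta_M).$$

So $\widehat\beta_M^*=\widehat\beta_M$ for large $n$, and Theorem 1(ii) and (iii) finish the proof. □

PROOF OF THEOREM 3. (i) Let $G_n$ contain one point of $\Gamma$ for each value that $Q_n$ takes on $\Gamma$.

(ii) By (8), after an a.s. finite time $|x_t(\gamma)|$ is bounded on $\Gamma$ by a constant. We consider only times after that one. There is then a constant $L$ such that $y_t>L$ forces $\eta(a_t^b/\sigma)=\eta(k')$ throughout $\Gamma$.

Fix $\gamma_0\in\Gamma$. We find a compact neighborhood $U$ of $\gamma_0$ in $\Gamma$ and a nonempty open set $O$ of blocks of consecutive observations that *restart* the recursion on $U$. This means that after a block in $O$, the residuals are fixed continuous functions of $\gamma\in U$ and of the observations from that block on.

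If $p=0$, take $U=\Gamma$ and $O=(L,\infty)^q$. If $q=0$, then (2) reads

$$x_t=\sum_{i=1}^p\phi_i\{x_{t-i}+\sigma\eta(a_{t-i}^b/\sigma)\}.$$

The expression in braces equals $y_{t-i}-\mu$ when $|a_{t-i}^b|\le k\sigma$, so $p$ consecutive residuals of this size give a restart. During a run of observations above $L$, $\phi(B)x_t$ is constant. Hence $x_t$ approaches $\sigma\eta(k')(1-\phi(1))/\phi(1)$ geometrically in the length of the run, uniformly on $\Gamma$. Starting from this limiting state at $\gamma_0$, choose $p$ further observations whose residuals are zero. By continuity, these residuals remain at most $k\sigma$ in modulus if the run is long enough and if $\gamma$ and the $p$ observations are slightly perturbed. This defines $U$ and $O$.

Since $f>0$, consecutive observations have a positive joint density. By ergodicity, blocks in $O$ occur infinitely often in both directions of time. Restarting at the last such block before $t$ defines a stationary ergodic sequence $h_t$ of continuous functions on $U$, and $a_t^b=h_t$ on $U$ for large $t$. If $\Delta_t$ is the modulus of continuity of $h_t$, then

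$$\operatorname{ave}\min\{1,\Delta_t(\varepsilon)\}\to E\min\{1,\Delta_0(\varepsilon)\}\quad\text{a.s.},$$

and the limit tends to zero with $\varepsilon$. Cover $\Gamma$ by finitely many sets $U$, and let $G_n$ be a union of $1/n$-nets of these sets, each of polynomial size.

(iii) Here $x_{t+1}=\phi_1x_t+(\phi_1-\theta_1)\sigma\eta((y_t-\mu-x_t)/\sigma)$. The difference quotients of the right side in $x_t$ lie between $\phi_1$ and $\theta_1$, so their modulus is below $\nu$. Its Lipschitz constant in $\gamma\in\Gamma$ is at most $K(1+|y_t|+|x_t|)$. Iterating and using (8), we obtain

$$|a_t^b(\gamma)-a_t^b(\gamma')|\le K(Y_p+Y_t)\|\gamma-\gamma'\|.$$

By the ergodic theorem, a $1/n$-net again satisfies P6. □

PROOF OF THEOREM 4. We work on an event of probability one, with $n$ large and $\varepsilon\le1/8$. The quantities $J$, $\delta$ and $K$ below do not depend on $\varepsilon$ or $\eta$. The recursion is

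$$a_t^b=y_t-\mu+\theta\sigma\eta(a_{t-1}^b/\sigma).$$

*The scale stays in a fixed interval.* In Step 1 we have $\widehat\sigma\le2$, so $|a_t^b-(y_t-\mu)|\le1/2$. For every $\mu$,

$$P(|y_t-\mu|>0.6)\ge P(|a_t|>0.6)>0.54.$$

The empirical distribution function of the ergodic sequence $y_t$ converges uniformly. So for every $\beta$, at least $54\%$ of the BIP residuals exceed $0.1$ in modulus. Choose $s_1\in(0,s_0)$ with $0.54\,\rho_1(0.1/s_1)>b$. Then $s_n^b\ge s_1$, and Theorem 1(i) gives $s_n^*\in J=[s_1,2s_0]$.

*The location can encode the sample.* Put $\sigma=s_n^*$, $\theta=1/2$ and $z_t(\mu)=a_t^b/\sigma$, so that

$$z_t=(y_t-\mu)/\sigma+\tfrac12\eta(z_{t-1}),\qquad z_0=0.$$

For $2\le t\le n$, let $T_t\subset[-\frac14,\frac14]$ be a closed interval of length $4\varepsilon$ containing the point of $[-\frac14,\frac14]$ nearest to $-2y_t/\sigma$. We construct closed intervals $I_1\supset\dots\supset I_n$ such that $z_t(I_t)$ has length at least $\varepsilon$ and, for $t\ge2$, $\eta(z_{t-1}(I_t))=T_t$.

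Start with $I_1=[0,\sigma\varepsilon]$. Given $I_{t-1}$, the hypothesis on $\eta$ shows that the continuous function $\eta\circ z_{t-1}$ maps $I_{t-1}$ onto $[-\frac14,\frac14]$. It therefore maps some closed subinterval $I_t$ onto $T_t$. On $I_t$, the term $\frac12\eta(z_{t-1})$ varies by $2\varepsilon$ and $\mu/\sigma$ varies by at most $\varepsilon$. So $z_t$ varies by at least $\varepsilon$, which completes the induction. Any $\mu\in I_n$ now satisfies

$$|z_t(\mu)|\le(|y_t|/\sigma-\tfrac18)_++3\varepsilon,\qquad2\le t\le n.\tag{11}$$

*This fit beats the others.* Put

$$\delta=\min_{s\in J}E\big\{\rho_2(a_t/s)-\rho_2\big((|a_t|/s-\tfrac18)_+\big)\big\}.$$

The integrand is continuous and nonnegative, and for each $s$ it is not identically zero because $\rho_2$ is nonconstant. Thus $\delta>0$. Since $\rho_2$ is Lipschitz and $|y_t-a_t|=\varepsilon|a_{t-1}|$, inequality (11) and (T1) on $J$ give

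$$M_n^b(\widehat\beta_M^b)\le g_2(0,\sigma)-\delta+K\varepsilon+o(1).$$

If $\|\beta-\beta_0\|\le\varepsilon$, then $|\theta|\le2\varepsilon$ and $|\mu|\le\varepsilon$, so $|a_t^b-a_t|\le\varepsilon(|a_{t-1}|+1+\sigma/2)$. This bound and Lemma 2 give, respectively,

$$\inf_{\|\beta-\beta_0\|\le\varepsilon}M_n^b(\beta)\ge g_2(0,\sigma)-K\varepsilon-o(1),\qquad M_n(\widehat\beta_M)\ge g_2(0,\sigma)-o(1).$$

When $2K\varepsilon<\delta$, the BIP fit is therefore eventually chosen, and its minimizer is at distance more than $\varepsilon$ from $\beta_0$. □

## REFERENCES

[1] Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* **6** 170–176.

[2] Azuma, K. (1967). Weighted sums of certain dependent random variables. *Tôhoku Math. J.* **19** 357–367.

[3] Billingsley, P. (1961). The Lindeberg–Lévy theorem for martingales. *Proc. Amer. Math. Soc.* **12** 788–792.

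[4] Borovkov, A. A. (1998). *Ergodicity and Stability of Stochastic Processes.* Wiley, Chichester.

[5] Kiefer, J. and Wolfowitz, J. (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. *Ann. Math. Statist.* **27** 887–906.

[6] Muler, N., Peña, D. and Yohai, V. J. (2007). Robust estimation for ARMA models. Technical report, cited as [21] in [7].

[7] Muler, N., Peña, D. and Yohai, V. J. (2009). Robust estimation for ARMA models. *Ann. Statist.* **37** 816–840. arXiv:0904.0106.

[8] Muma, M. and Zoubir, A. M. (2016). Bounded influence propagation $\tau$-estimation: A new robust method for ARMA model estimation. arXiv:1607.01192.

[9] Piantadosi, S. T. (2018). One parameter is always enough. *AIP Advances* **8** 095118.

[10] Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. *Ann. Math. Statist.* **33** 659–680.

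[11] Straumann, D. and Mikosch, T. (2006). Quasi-maximum-likelihood estimation in conditionally heteroscedastic time series: A stochastic recurrence equations approach. *Ann. Statist.* **34** 2449–2495.

[12] Wintenberger, O. (2013). Continuous invertibility and stable QML estimation of the EGARCH(1,1) model. *Scand. J. Statist.* **40** 846–867.

[13] Yohai, V. J. (1987). High breakdown-point and high efficiency robust estimates for regression. *Ann. Statist.* **15** 642–656.
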